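\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\bf A Short Proof of the Euler--Hopf Criterion for Scalar Curvature\\
on the Four Dimensional Half Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize\noindent{\bf Abstract.}
We give a short proof of the existence criterion of Ben Ayed, El Mehdi and
Ould Ahmedou for conformal metrics on $S^4_+$ with prescribed scalar curvature
and minimal boundary. After reflection across the equator, their boundary
hypothesis becomes a sign condition on the singular part of the measure
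$\Delta K$. One inequality then excludes towers, clusters and boundary bubbles,
and two explicit homotopies compute the Leray--Schauder degree of the
subcritical problem.\par}

\section{Introduction and the Main Results}

Let $S^4_+=\{x\in\R^5: |x|=1,\ x_5>0\}$ carry the round metric, and let $\nu$ be
the outward normal along the equator $E=\partial S^4_+$. Multiplying the metric
by $u^2$ produces scalar curvature $6K$ and a minimal boundary exactly when
\begin{equation}\label{P}
-\Delta u+2u=Ku^3,\quad u>0\quad\text{in }S^4_+,\qquad
\partial_\nu u=0\quad\text{on }E .
\end{equation}
The exponent is critical, and identities of Kazdan--Warner type prevent
solvability for some $K$. On closed spheres, existence criteria that count
critical points of $K$ are due to Bahri and Coron \cite{BC} in dimension three,
and to Ben Ayed, Chen, Chtioui and Hammami \cite{BCCH} and Li \cite{Li2} in
dimension four. For $S^3_+$ see \cite{Li1,DMO}. The criterion for $S^4_+$
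considered here was proved by Ben Ayed, El Mehdi and Ould Ahmedou \cite{BEO};
later work on \eqref{P} includes \cite{CE,BGO}.

Write $\bar x$ for the mirror image of $x$ across $E$. The Neumann Green's
function of $-\Delta+2$, normalized as in \cite{BEO}, and its regular part are
\[
G(x,y)=\frac1{1-x\cdot y}+H(x,y),\qquad H(x,y)=\frac1{1-x\cdot\bar y}.
\]
Let $K\in C^2(\overline{S^4_+})$ be positive, with nondegenerate critical
points in $S^4_+$. Denote the set of these points by $\KK$, and the Morse index
of $K$ at $y\in\KK$ by $\ind(y)$. For distinct $y,y'\in\KK$ put
\[
M_{yy}=-\frac{\Delta K(y)}{3K(y)^2}-\frac{4H(y,y)}{K(y)},\qquad
M_{yy'}=-\frac{4G(y,y')}{\sqrt{K(y)K(y')}} .
\]
The hypothesis on $K$ is
\begin{itemize}
\item[(C)] $M_{yy}\neq0$ for every $y\in\KK$, and $\partial_\nu K<0$ at every
critical point of $K|_E$.
\end{itemize}
It implies that $\KK$ is finite. Let $\KK^+=\{y\in\KK: M_{yy}>0\}$. For a
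nonempty set $I\subset\KK$ let $M(I)=(M_{yy'})_{y,y'\in I}$, and let $\rho(I)$ be
the least eigenvalue of this matrix.

\begin{thm}\label{t1}
Suppose that {\rm(C)} holds and that $\rho(I)\ne0$ for every nonempty
$I\subset\KK^+$. If
\[
\sum_{\emptyset\ne I\subset\KK^+,\ \rho(I)>0}(-1)^{|I|-1-\sum_{y\in I}\ind(y)}\ne1,
\]
then \eqref{P} has a solution.
\end{thm}

\begin{thm}\label{t2}
Suppose that {\rm(C)} holds and that
$-\Delta K(y)/(3K(y))\le\operatorname{dist}(y,E)^{-2}$ for every $y\in\KK$.
Then \eqref{P} has a solution.
\end{thm}

These are Theorems 1.1 and 1.2 of \cite{BEO}, with slightly weaker hypotheses:
there $K$ is $C^3$ and every $M(I)$, $I\subset\KK^+$, is invertible. The sum in
\cite{BEO} is written over tuples of distinct points. It counts critical points
at infinity, so each set of points occurs once, as above.

The original proof expands the gradient separately for interior and boundary
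bubbles, assembles a pseudogradient from ten vector fields, one of them taken
from \cite{BCCH}, and then uses a Morse lemma at infinity and a retraction onto
unstable manifolds at infinity. We use instead the subcritical approximation and
degree counting of \cite{SZ,Li2,DMO}. The closest earlier arguments are those of
Malchiodi and Mayer \cite{MM1,MM2,MM3} on closed manifolds and of Ahmedou and
Ben Ayed \cite{AB} on half spheres of dimension at least five. As they do, we
consider only solutions of bounded energy and test the equation against the
derivatives of the bubbles. The simplification comes from three points.
\begin{itemize}
\item We reflect across $E$ and accept that $K$ is then only Lipschitz. There is
one kind of bubble, it is explicit, and one expansion suffices. The boundary
enters that expansion through the measure $\Delta K$, in the exact formula
\eqref{radial}, and (C) gives its singular part the favorable sign.
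\item Towers, clusters and boundary bubbles are all excluded by the single
inequality \eqref{key}, which comes from the equations for the concentration
rates. Neither pointwise blow-up estimates nor the balancing of positions inside
a cluster is needed.
\item The remaining solutions lie in small balls around explicit functions. On
these balls the degree is found by a linear homotopy, with no Lyapunov--Schmidt
reduction and no expansion of the Hessian.
\end{itemize}
Several other ingredients are borrowed, although we prove them here. The weights
$2^i$ and the separation of bubbles by their rates come from Bahri's theory
\cite{B} and appear in \cite{BEO,AB}. The decomposition into bubbles is that of
Struwe \cite{St}, in the subcritical form of \cite{MM1}, and the coercivity
estimate is in \cite{B}. The parametrization of bubbles by the conformal group is
as in \cite{CY}, and the convex function of the rates in \eqref{Psi} is as in
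\cite{Li2}. Lemma \ref{global} applies the classical nonlinear power iteration;
compare the use of contractible sublevels in \cite{MM3}. Besides standard
elliptic theory and the basic properties of the degree, we quote only the two
facts (A) and (B) below.

Section 2 contains the expansion of the gradient, Section 3 describes the
subcritical solutions of bounded energy, and Section 4 counts them.

\section{General Framework and Expansion of the Gradient}

Extend $K$ evenly to $S^4$. The extension is Lipschitz, and as a distribution
\begin{equation}\label{lap}
\Delta K=(\text{a bounded function})-2\,\partial_\nu K\,dS,
\end{equation}
where $dS$ is the surface measure of $E$. Integrals are taken over $S^4$ and
divided by its volume. Put $L=1-\frac12\Delta$; its eigenvalues are
$1,3,6,\dots$. Give $\HH=H^1(S^4)$ the scalar product $\ip uw=\int uLw$, and let
$\HH_e$ be the subspace of even functions. For $0\le\tau\le\frac12$ set
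\[
p=3-\tau,\qquad \Phi(u)=u-L^{-1}(Ku_+^p).
\]
By a \emph{solution of $(P_\tau)$} we mean a nonzero zero of $\Phi$ in $\HH_e$.
Solutions are positive and of class $C^2$ (see \cite{Tr} for $\tau=0$), and
their norms are bounded below by Sobolev's inequality. If $u$ solves $(P_0)$,
then $\sqrt2\,u$ solves \eqref{P}.

Write the points of hyperbolic space $\mathbb H^5$ as
$\xi=(\cosh t,\,a\sinh t)$ with $t\ge0$ and $a\in S^4$. Let $o$ be the point
$t=0$ and $d$ the hyperbolic distance. The \emph{bubble} at $\xi$ is
\[
U=U_\xi=\frac1{\cosh t-s\sinh t},\qquad s=a\cdot x,
\]
and its \emph{rate} is $\lambda=e^t$. Each conformal diffeomorphism $\varphi$
of $S^4$ defines an operator $gu=|\varphi'|\,u\circ\varphi$. These operators form
a group $\mathcal G$ of isometries of $\HH$ and of $L^4$. The group acts
transitively and isometrically on $\mathbb H^5$, with $gU_\xi=U_{g\xi}$. A
sequence $g_n$ has a convergent subsequence if $g_no$ is bounded, and it tends
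weakly to $0$ if $d(o,g_no)\to\infty$.

The symbol $\partial$ denotes differentiation in $\xi$ along a unit vector. At
$o$ we have $U=1$, and $\partial U$ is a coordinate function. By invariance,
\[
LU=U^3,\qquad \|U\|^2=\int U^4=1,\qquad L\,\partial U=3U^2\partial U,\qquad
|\partial U|\le U .
\]
The radial unit vector is $\partial_t$. The \emph{angular} ones are
$\partial_e/\sinh t$, where $\partial_e$ differentiates in $a$ along a unit
vector $e\perp a$. We also have
\begin{equation}\label{size}
\lambda^{-1}\le U\le\lambda,\qquad (1-s)\,U\sinh t\le1 .
\end{equation}
The dilation $\varphi$ that fixes $\pm a$ and has $|\varphi'|=U$ satisfies
\begin{equation}\label{dil}
U\circ\varphi^{-1}=\cosh t+s\sinh t\ \ge\ \tfrac12\lambda(1+s).
\end{equation}
The two quoted facts are the following; (B) is transferred from $\R^4$ by
stereographic projection.
\begin{itemize}
\item[(A)] \cite{Ob,Tr} Every nonzero, nonnegative weak solution $W\in\HH$ of
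$LW=W^3$ is a bubble.
\item[(B)] \cite{So,Ge} If $r_n$ is bounded in $\HH$ and does not tend to $0$ in
$L^4$, then along a subsequence $g_n^{-1}r_n\rightharpoonup W\ne0$ for some
$g_n\in\mathcal G$.
\end{itemize}

For bubbles $U_i=U_{\xi_i}$ we write $t_i,a_i,\lambda_i$ for the parameters, and
set $d_{ij}=d(\xi_i,\xi_j)$ and $\e_{ij}=\ip{U_i}{U_j}=\int U_iU_j^3$. Note that
$|\partial\e_{ij}|\le\e_{ij}$.

\begin{lem}\label{bubbles}
{\rm(a)} As $\lambda\to\infty$,
\[
\int U^3\sim\frac3\lambda,\qquad \int|x-a|^2U^4=O(\lambda^{-2}),\qquad
\int U^4\log^2\frac\lambda U=O(1);
\]
the last bound holds uniformly for $\lambda\ge1$.

{\rm(b)} As $d_{ij}\to\infty$, we have $\e_{ij}\sim3e^{-d_{ij}}$ and
$\int U_i^2U_j^2=o(\e_{ij})$. If also $\lambda_i\ge\lambda_j$, then
$\partial_{t_i}\e_{ij}\sim-\e_{ij}$.

{\rm(c)} If $\lambda_i,\lambda_j\to\infty$ and $a_i,a_j$ have different limits,
then the angular derivatives of $\e_{ij}$ are $o(\e_{ij})$, and
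\[
-\partial_{t_i}\e_{ij}\sim\e_{ij}\sim\frac6{\lambda_i\lambda_j(1-a_i\cdot a_j)} .
\]
\end{lem}

\begin{proof}
Let $\phi(t)=\ip U1=\int U=\int U^3$. The variable $s$ has density
$\frac34(1-s^2)$ on $[-1,1]$. Both $\lambda U$ and $-\lambda\partial_tU$ tend to
$2/(1-s)$ and are bounded by $C/(1-s)$, so $\phi\sim-\phi'\sim3/\lambda$. From
\eqref{size} we get $\int(1-s)U^4\le\phi/\sinh t$ and
\[
\int U^2\le\frac3{2\sinh t}\int_{-1}^1U\,ds=\frac{3t}{\sinh^2t}=o(\phi).
\]
By \eqref{dil}, $\int U^4\log^2(\lambda/U)\le\int\log^2\frac2{1+s}$. This proves
(a). Moving $\xi_j$ to $o$ shows that $\e_{ij}=\phi(d_{ij})$ and
$\int U_i^2U_j^2=o(\e_{ij})$. Finally,
\begin{equation}\label{cosh}
\cosh d_{ij}=\cosh(t_i-t_j)+(1-a_i\cdot a_j)\sinh t_i\sinh t_j .
\end{equation}
If $t_i\ge t_j$, this gives $\partial_{t_i}\cosh d_{ij}\ge\cosh d_{ij}-1$, so
$\partial_{t_i}d_{ij}\to1$. In case (c) it gives
$e^{d_{ij}}\sim\frac12\lambda_i\lambda_j(1-a_i\cdot a_j)$ and again
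$\partial_{t_i}d_{ij}\to1$. The gradient of $d_{ij}$ in $\xi_i$ has length one,
so its angular part tends to $0$.
\end{proof}

Fix $C_0>1$. A \emph{configuration} is a function $u=\sigma+v$ with
\[
\sigma=\sum_{i=1}^N\alpha_iU_i,\qquad N\le C_0,\quad
C_0^{-1}\le\alpha_i\le C_0,\quad \lambda_i^\tau\le C_0,
\]
where $v$ is orthogonal to all $U_i$ and $\partial U_i$. By \eqref{size},
$U_i^{\pm\tau}\le C_0$. Define
\begin{gather*}
f_i=\alpha_i^{p-1}KU_i^{-\tau}-1,\qquad \gamma_i=\int f_iU_i^4,\qquad
\omega_i^2=\int|K-K(a_i)|^2U_i^4,\\
\e=\sum_{i\ne j}\e_{ij},\qquad
R=\tau^2+\sum_i(\gamma_i^2+\omega_i^2)+\sum_{i\ne j}\int U_i^2U_j^2 .
\end{gather*}
Since $K$ is Lipschitz, $\omega_i=O(1/\lambda_i)$. Also
$|f_i-f_i(a_i)|\le C|K-K(a_i)|+C\tau\log(\lambda_i/U_i)$. Applying Lemma
\ref{bubbles}(a), and then bounding the variance of $f_i$ for the probability
measure $U_i^4$, we obtain
\begin{equation}\label{var}
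\int|f_i-f_i(a_i)|^2U_i^4\le C(\omega_i^2+\tau^2),\qquad
\|f_iU_i^2\|_2^2\le CR .
\end{equation}
For a unit vector $\partial$ at $\xi_i$ put
\[
F_i(\partial)=-\alpha_i^{p+1}\int KU_i^p\,\partial U_i
-\sum_{j\ne i}\alpha_i\alpha_j\,\partial\e_{ij}.
\]

\begin{pro}\label{exp}
If $R+\e+\|v\|$ is small enough, depending only on $C_0$ and $K$, then
\begin{align}
\ip{\Phi(u)}v&\ge\tfrac14\|v\|^2-CR,\label{e1}\\
\ip{\Phi(u)}{U_i}&=-\alpha_i\gamma_i+O(\e+R+\|v\|^2),\label{e2}\\
\ip{\Phi(u)}{\alpha_i\partial U_i}&=F_i(\partial)+O(R+\|v\|^2).\label{e3}
\end{align}
\end{pro}

\begin{proof}
Put $V_j=\alpha_jU_j$ and $Q=\sum_{j\ne k}U_jU_k$. Then
$KV_j^{p-1}=(1+f_j)U_j^2$ and $\|Q\|_2^2\le CR$. We have the pointwise bounds
\begin{gather}
\Big|\sigma^p-\sum V_j^p\Big|+\big|\sigma^{p-1}-V_i^{p-1}\big|U_i\le C\sigma Q,
\qquad \Big|\sigma^{p-1}-\sum V_j^{p-1}\Big|\le CQ,\label{pt1}\\
\Big|\sigma^p-\sum V_j^p-pV_i^{p-1}(\sigma-V_i)\Big|U_i\le CQ^2.\label{pt2}
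\end{gather}
To see this, let $m\ge m'$ be the two largest of the $V_j$ at the given point
($m'=0$ if $N=1$), and expand around $m$, distinguishing the cases $V_i=m$ and
$V_i\le m'$. The three left sides are $O(m^{p-1}m')$, $O(m^{p-2}m')$ and
$O(m^{p-1}m'^2)$, while $m^{-\tau}\le C$ and $mm'\le CQ$.

Taylor's formula and Sobolev's inequality show that, up to an error
$O(\|v\|^2)$ in $L^{4/3}$,
\begin{equation}\label{taylor}
L\Phi(u)=-\sum_j\alpha_jf_jU_j^3-K\Big(\sigma^p-\sum_jV_j^p\Big)
+Lv-pK\sigma^{p-1}v .
\end{equation}
By \eqref{var}, \eqref{pt1} and H\"older's inequality, the first two terms are
$O(R^{1/2})$ in $L^{4/3}$, and $pK\sigma^{p-1}-3\sum U_j^2$ is $O(R^{1/2})$ in
$L^2$. Hence
\[
\ip{\Phi(u)}v\ge\|v\|^2-3\sum_j\int U_j^2v^2-CR^{1/2}\|v\|-C\|v\|^3 .
\]
Let $B$ be $L^{-1}$ composed with the projection onto spherical harmonics of
degree at least two. It is compact, and $0\le B\le\frac16$. Choose
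$g_j\in\mathcal G$ with $g_jo=\xi_j$ and put $B_j=g_jBg_j^{-1}$. The
orthogonality conditions give $\int U_j^2v^2=\ip{B_jv}v$. For $i\ne j$,
compactness gives $\|B_iB_j\|=\|Bg_i^{-1}g_jB\|\to0$ as $\e\to0$. Therefore
$(\sum B_j)^2\le\frac16\sum B_j+o(1)$, so $\|\sum B_j\|\le\frac16+o(1)$. This
proves \eqref{e1}.

Now multiply \eqref{taylor} by $\psi=U_i$ or $\psi=\partial U_i$ and integrate.
We have $|\psi|\le U_i$ and $\ip v\psi=\int U_i^2\psi v=0$. By \eqref{var} and
\eqref{pt1}, the last two terms contribute $O(R^{1/2}\|v\|)$. In the second term
we use \eqref{pt2}. For $j\ne i$, the Cauchy--Schwarz inequality gives
\[
\int|f_j|U_j^3U_i+\int(|f_i|+\tau)U_i^3U_j\le CR .
\]
What remains is
\[
\ip{\Phi(u)}\psi=-\alpha_i\int f_iU_i^3\psi
-3\sum_{j\ne i}\alpha_j\int U_i^2U_j\psi+O(R+\|v\|^2).
\]
This yields \eqref{e2}. It also yields \eqref{e3}, because
$\int U_i^3\partial U_i=0$ and $3\int U_i^2U_j\partial U_i=\partial\e_{ij}$.
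\end{proof}

The radial component of $F_i$ has an exact expression. Direct computation gives
\[
\partial_tU=sU-\nabla s\cdot\nabla U,\qquad \Delta s=-4s,\qquad
U^{p+1}\nabla s=\frac{\nabla U^p}{p\sinh t}.
\]
Two integrations by parts then show that
\[
(p+1)\int KU^p\partial_tU=\int U^{p+1}(\nabla s\cdot\nabla K-\tau sK)
=-\frac1{p\sinh t}\int U^p\Delta K-\tau\int sKU^{p+1},
\]
where $\Delta K$ is the measure \eqref{lap}. By \eqref{var},
$\int (a_i\cdot x)(1+f_i)U_i^4\to1$ if $\lambda_i\to\infty$ and
$\tau,\gamma_i\to0$. Under these conditions we therefore have
\begin{equation}\label{radial}
\begin{gathered}
F_i(\partial_t)=\Gamma_i+\Big(\frac{\alpha_i^2}4+o(1)\Big)\tau
-\sum_{j\ne i}\alpha_i\alpha_j\,\partial_{t_i}\e_{ij},\\
\Gamma_i=\frac{\alpha_i^{p+1}}{p(p+1)\sinh t_i}\int U_i^p\,\Delta K .
\end{gathered}
\end{equation}

\begin{lem}\label{limit}
Consider a sequence of configurations and numbers $h\to0$ with $\tau=O(h^2)$.
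Let $I\subset\KK$ be nonempty. Suppose that for each $y\in I$ there are two
bubbles, labelled $y$ and $\bar y$, such that
\[
a_y\to y,\quad a_{\bar y}\to\bar y,\qquad
\alpha_y,\ \alpha_{\bar y}\to K(y)^{-1/2},\qquad
\frac1{h\lambda_y},\ \frac1{h\lambda_{\bar y}}\to\Lambda_y\in(0,\infty).
\]
Suppose also that $\e_{yj}=o(h^2)$ whenever $y\in I$ and $j$ is not one of these
$2|I|$ bubbles. Then, for $y\in I$,
\begin{align}
F_y(\partial_t)&=\frac\tau{4K(y)}-\frac32h^2\Lambda_y\big(M(I)\Lambda\big)_y+o(h^2),
\label{l1}\\
F_y(\partial_e/\sinh t_y)&=-\frac{h\Lambda_y+o(h)}{2K(y)^2}\,\nabla K(a_y)\cdot e+o(h^2).
\label{l2}
\end{align}
\end{lem}

\begin{proof}
Here $U_y^\tau\to1$ uniformly, so $\gamma_y\to0$. Outside any neighborhood of $y$
we have $U_y=O(h)$. Lemma \ref{bubbles}(a) therefore gives
$\Gamma_y=h^2\Lambda_y^2\Delta K(y)/(2K(y)^2)+o(h^2)$. By Lemma \ref{bubbles}(c),
the sum in \eqref{radial}, taken with its sign, equals
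\[
6h^2\bigg(\frac{\Lambda_y^2H(y,y)}{K(y)}
+\sum_{y'\in I\setminus\{y\}}\frac{\Lambda_y\Lambda_{y'}G(y,y')}{\sqrt{K(y)K(y')}}\bigg)
+o(h^2).
\]
This proves \eqref{l1}. In \eqref{l2} the interactions contribute $o(h^2)$, by
the same lemma. Drop the label $y$ and let $X=(a\cdot x)e-(e\cdot x)a$. This is a
Killing field with $X(a)=e$ and $XU=-\partial_eU$, so
\[
(p+1)\int KU^p\partial_eU=\int U^{p+1}XK=(1+o(1))\nabla K(a)\cdot e+o(h).
\]
For the last equality, expand the bounded function $XK$, which is $C^1$ near
$y$, to first order at $a$. The linear term integrates to zero by symmetry, and
the remainder contributes $o(h)$ because $\int|x-a|U^4=O(h)$.
\end{proof}

If $\rho(I)>0$, define for $b_y\in T_yS^4$ and $\Lambda_y>0$
\begin{equation}\label{Psi}
\Psi(b,\Lambda)=\frac34\Lambda\cdot M(I)\Lambda
-\sum_{y\in I}\frac{\log\Lambda_y}{4K(y)}
-\sum_{y\in I}\frac{D^2K(y)(b_y,b_y)}{8K(y)^2}.
\end{equation}
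In $\Lambda$ this function is proper, with positive definite Hessian. Hence
$\Psi$ has exactly one critical point $(0,\Lambda^*)$, and $\Lambda^*$ is
characterized by $6\Lambda_y(M(I)\Lambda)_y=1/K(y)$ for $y\in I$. Let
$\xi_y^*$ have parameters $a=y$ and $\lambda=1/(\sqrt\tau\Lambda_y^*)$. Writing
$\bar\xi$ for $\xi$ with $a$ replaced by $\bar a$, set
\[
\sigma_{I,\tau}=\sum_{y\in I}K(y)^{-1/2}\big(U_{\xi_y^*}+U_{\bar\xi_y^*}\big).
\]

\section{Description of the Subcritical Solutions}

\begin{pro}\label{blow}
Assume that {\rm(C)} holds, that $\rho(I)\ne0$ for every nonempty
$I\subset\KK^+$, and that $(P_0)$ has no solution. Let $\tau_n\to0$, and let
$u_n$ be solutions of $(P_{\tau_n})$ bounded in $\HH$. Then there is
$I\subset\KK^+$ with $\rho(I)>0$ such that $\|u_n-\sigma_{I,\tau_n}\|\to0$ along
a subsequence.
\end{pro}

\begin{proof}
We omit $n$ and pass to subsequences freely. A nonzero weak limit of $u$ would
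solve $(P_0)$, so $u\rightharpoonup0$.

\medskip\noindent{\bf Step 1. Decomposition.}
Call a sequence $g\in\mathcal G$ a \emph{profile} if
$g^{-1}u\rightharpoonup W\ne0$. The rate $\lambda$ of $\xi=go$ then tends to
infinity. Up to a convergent sequence of orthogonal maps, $g$ comes from the
dilation $\varphi$ in \eqref{dil}, and $w=g^{-1}u$ satisfies
\[
Lw=\big((KU_\xi^{-\tau})\circ\varphi^{-1}\big)\,w^p .
\]
By \eqref{dil}, the coefficient converges to $\kappa=\lim K(a)\lambda^{-\tau}$,
locally uniformly outside one point. A point has zero capacity, so
$LW=\kappa W^3$ on $S^4$. In particular $\kappa>0$, so $\lambda^\tau$ is bounded.
By (A), after composing $g$ with a fixed element of $\mathcal G$, we may assume
that $W$ is the constant $\alpha=\kappa^{-1/2}\ge(\max K)^{-1/2}$. Then
$\ip u{U_\xi}\to\alpha$.

Consider such profiles $g_1,\dots,g_N$ with $d_{ij}\to\infty$ for $i\ne j$. The
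$U_i$ are asymptotically orthonormal, so Bessel's inequality bounds $N$. Take
$N$ maximal and put $r=u-\sum\alpha_iU_i$, so that $g_i^{-1}r\rightharpoonup0$
for each $i$. Then $r\to0$ in $L^4$. Otherwise (B) would give $g$ with
$g^{-1}r\rightharpoonup W\ne0$; necessarily $d(go,\xi_i)\to\infty$ for all $i$,
and $g$ would be a further profile. It follows that
\[
\|r\|^2=\int\Big(Ku^p-\sum\alpha_iU_i^3\Big)r\to0,
\]
and $N\ge1$ because $\|u\|$ is bounded below.

Next minimize $\|u-\sum\alpha_i'U_{\xi_i'}\|$ subject to
$|\alpha_i'-\alpha_i|\le\alpha_i/2$ and $d(\xi_i',\xi_i)\le1$. The minimum tends
to zero. By asymptotic orthogonality the minimizing parameters are within $o(1)$
of the old ones, so they are interior. Adopt them as the new $\alpha_i,\xi_i$.
Now $u=\sigma+v$ is a configuration with $\|v\|\to0$, $\e\to0$ and
$f_i(a_i)\to0$. By \eqref{var}, $\gamma_i\to0$, and hence $R\to0$. Proposition
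\ref{exp} gives $\|v\|^2\le CR$ and $\gamma_i=O(\e+R)$. Together with Lemma
\ref{bubbles}(b), this yields
\begin{equation}\label{R}
F_i(\partial)=O(R),\qquad R\le2\sum_i\omega_i^2+o(\tau+\e).
\end{equation}

Since $u$ is even, $\sum\alpha_jU_{\xi_j}-\sum\alpha_jU_{\bar\xi_j}\to0$ in
$\HH$. Move $\bar\xi_i$ to $o$ and take weak limits. We find that each $i$ has a
\emph{partner} $j$, possibly equal to $i$, with $d(\bar\xi_i,\xi_j)\to0$. By
\eqref{cosh}, $\lambda_j/\lambda_i\to1$ and $|a_j-\bar a_i|=o(1/\lambda_i)$.

\medskip\noindent{\bf Step 2. The concentration points.}
Let $x_0=\lim a_i$. Let $\chi$ be a cutoff equal to $1$ near $x_0$ and to $0$
near the other concentration points. Let $X_0$ be a Killing field such that
$X_0K$ is continuous at $x_0$, and put $X=\chi X_0$. Multiplying $2Lu=2Ku^p$ by
$Xu$ and integrating, we get
\[
\frac2{p+1}\int u^{p+1}XK
=\int\Big(\frac{|\nabla u|^2}2+u^2-\frac{2Ku^{p+1}}{p+1}\Big)\operatorname{div}X
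-\int\nabla X(\nabla u,\nabla u).
\]
The integrands on the right vanish where $\nabla\chi=0$, and $u\to0$ in $H^1$
away from the concentration points. So the right side tends to $0$. The measures
$\chi u^{p+1}$ converge to a positive multiple of the Dirac mass at $x_0$.
Therefore $X_0K(x_0)=0$.

If $x_0\notin E$, every Killing field is allowed, so $x_0$ or $\bar x_0$ belongs
to $\KK$. In this case Lemma \ref{bubbles}(a) and \eqref{size} give
$\omega_i=o(1/\lambda_i)$. If $x_0\in E$, the rotations preserving $x_5$ are
allowed. Thus $x_0$ is a critical point of $K|_E$, and $\partial_\nu K(x_0)<0$ by
(C).

In both cases \eqref{lap} shows that $\Delta K\ge-C$ as a measure near $x_0$.
Away from $x_0$ we have $U_i^p=O(\lambda_i^{-3})$, and $\int U_i^p=O(1/\lambda_i)$.
Hence
\begin{equation}\label{G1}
\Gamma_i\ge-C\lambda_i^{-2}.
\end{equation}
If $\operatorname{dist}(a_i,E)=O(1/\lambda_i)$, then $U_i^p\ge c\lambda_i^3$ on a
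part of $E$ near $x_0$ of measure $c\lambda_i^{-3}$. The singular part of
\eqref{lap} then gives
\begin{equation}\label{G2}
\Gamma_i\ge c\lambda_i^{-1}.
\end{equation}

\medskip\noindent{\bf Step 3. The main inequality.}
Order the bubbles so that $\lambda_1\le\dots\le\lambda_N$. Fix $k$, multiply the
equation $F_i(\partial_t)=O(R)$ by $2^i$, and sum over $i\ge k$, using
\eqref{radial}. By Lemma \ref{bubbles}(b), a pair $j<i$ with $i\ge k$ contributes
at least $\alpha_i\alpha_j(2^i-2^j-o(1))\e_{ij}$. With \eqref{G1} we conclude
that
\begin{equation}\label{key}
\tau+\sum_{i\ge k}\Big(|\Gamma_i|+\sum_{j\ne i}\e_{ij}\Big)\le C(\lambda_k^{-2}+R).
\end{equation}
Put $h=1/\lambda_1$. Taking $k=1$ and using \eqref{R} and $\omega_i=O(h)$, we
obtain
\begin{equation}\label{h}
\tau+\e+\sum_i|\Gamma_i|=O(h^2).
\end{equation}

Call a bubble \emph{slow} if $h\lambda_i$ is bounded, and \emph{fast} if
$h\lambda_i\to\infty$. Two slow bubbles cannot concentrate at the same point,
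since \eqref{cosh} would then give $\e_{ij}/h^2\to\infty$. A slow bubble
concentrating on $E$ would therefore be its own partner, and \eqref{G2} would
contradict \eqref{h}. So the slow bubbles form pairs of partners, concentrating
at $y$ and $\bar y$, where $y$ runs through a nonempty set $I\subset\KK$. For
these bubbles $\lambda_i^\tau\to1$ by \eqref{h}, so $\alpha_i\to K(y)^{-1/2}$.

Now $\omega_i=o(h)$ for every $i$: for slow bubbles by Step 2, and for fast ones
because $\omega_i=O(1/\lambda_i)$. Hence $R=o(h^2)$ by \eqref{R} and \eqref{h}.
If there is a fast bubble, apply \eqref{key} with $k$ the first fast index. It
shows that
\begin{equation}\label{fast}
\tau=o(h^2),\qquad \e_{ij}=o(h^2)\quad\text{for all fast $i$ and all $j\neq i$}.
\end{equation}

\medskip\noindent{\bf Step 4. The limit equations.}
Whether or not there is a fast bubble, Lemma \ref{limit} now applies. Let
$\mu=\lim\tau/h^2\in[0,\infty)$. Since $F_y(\partial)=o(h^2)$, formula
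\eqref{l1} gives
\[
6\Lambda_y\big(M(I)\Lambda\big)_y=\mu/K(y),\qquad y\in I .
\]
The off-diagonal entries of $M(I)$ are negative, so $M_{yy}\ge0$, and (C) gives
$I\subset\KK^+$. Moreover, for $x\in\R^I$,
\[
\sum_{y,y'}M_{yy'}\Lambda_y\Lambda_{y'}x_yx_{y'}
=\sum_y\frac{\mu\,x_y^2}{6K(y)}
+\frac12\sum_{y\ne y'}|M_{yy'}|\Lambda_y\Lambda_{y'}(x_y-x_{y'})^2 .
\]
Thus $\rho(I)=0$ if $\mu=0$, and $\rho(I)>0$ if $\mu>0$. The first case is
excluded by hypothesis. So $\mu>0$, and by \eqref{fast} there is no fast bubble.
Also $\Lambda/\sqrt\mu=\Lambda^*$, that is, $\sqrt\tau\lambda_y\Lambda_y^*\to1$.

Finally, \eqref{l2} gives $\nabla K(a_y)=o(h)$. Since $y$ is nondegenerate,
$|a_y-y|=o(h)$. By \eqref{cosh}, $d(\xi_y,\xi_y^*)\to0$, and so
$u-\sigma_{I,\tau}\to0$.
\end{proof}

\section{Proof of Theorems}

In this section $\tau>0$ and we work in $\HH_e$. The map
$\mathcal S(u)=L^{-1}(Ku_+^p)$ is compact, so the Leray--Schauder degree of
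$\Phi=\mathrm{Id}-\mathcal S$ is defined.

\begin{lem}\label{global}
Let $A\ge\max(1,1/\min K)$, and suppose that $(P_\tau)$ has no solution with
$A\le\|u\|\le16A$. Then there is a bounded open set $\Omega$ such that
$\deg(\Phi,\Omega,0)=-1$ and the zeros of $\Phi$ in $\overline\Omega$ are exactly
the solutions with $\|u\|<A$.
\end{lem}

\begin{proof}
Let $q(u)=\int Ku_+^{p+1}$. On the part of the unit sphere of $\HH_e$ where
$q>0$, define
\[
J=q^{-1/(p-1)},\qquad Tw=\mathcal S(w)/\|\mathcal S(w)\|\ \ge0 .
\]
Since $\|\mathcal S(w)\|\ge\ip{\mathcal S(w)}w=q(w)$, the map $T$ is compact on
each sublevel of $J$. Its fixed points $w$ correspond to the solutions $J(w)w$,
so none has $A\le J(w)\le16A$. Convexity of $q$ gives
\[
q(w')\ge q(w)+(p+1)\|\mathcal S(w)\|\,\ip{Tw}{w'-w}.
\]
Therefore $J\le J(w)$ on the shorter great circle arc from $w$ to $Tw$, and
$J(Tw)<J(w)$ unless $Tw=w$.

We claim that $T:\{J\le A\}\to\{J<A\}$ is compactly homotopic to a constant map
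within $\{J<A\}$. The closure $\mathcal C$ of $T(\{J\le16A\})$ is compact and
invariant under $T$. On $\mathcal C\cap\{J\ge A\}$ the function $J-J\circ T$ has
a positive lower bound. Hence some iterate $T^n$ maps $\{J\le16A\}$ into
$\{J<A\}$. The arcs above deform $T$ into $T^2$, then into $T^3$, and so on up to
$T^{n+1}$. Next, for $J(w)\le A$ and $0\le\theta\le1$, let
$w_\theta=(1-\theta)Tw+\theta$. Then $\|w_\theta\|\le1$, and either
$w_\theta\ge\frac12Tw$ or $w_\theta\ge\frac12$. Since $J(1)\le A$ and
$2\le p\le3$, it follows that $J(w_\theta/\|w_\theta\|)\le16A$. So
$T^n(w_\theta/\|w_\theta\|)$ deforms $T^{n+1}$ into the constant $w_*=T^n1$ within
$\{J<A\}$. This proves the claim.

Extend $J$ and the homotopy to be homogeneous of degree zero, and let
\[
\Omega=\{u: r<\|u\|<1/r,\ J(u)<A\}.
\]
On $\overline\Omega$ we have $\Phi(u)=u-\beta(u)\|u\|^p\,Tu$, where
$\beta(u)=\|\mathcal S(u/\|u\|)\|$ lies between two positive constants
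independent of $r$. Deform $\beta$ linearly to $1$, and then deform $T$ to $w_*$.
A zero of any of these maps satisfies $J(u)<A$ and $\beta\|u\|^{p-1}=1$. For
small $r$ it is therefore not on $\partial\Omega$, and for the same reason
$\Omega$ contains all solutions with $\|u\|<A$. The final map $u-\|u\|^pw_*$ has
the single zero $w_*$. Its derivative there is
$\mathrm{Id}-p\ip{w_*}{\cdot}w_*$, so the degree is $-1$.
\end{proof}

\begin{lem}\label{local}
Let $\rho(I)>0$. For every sufficiently small $\delta>0$ and all sufficiently
small $\tau>0$, depending on $\delta$,
\[
\deg\big(\Phi,B(\sigma_{I,\tau},\delta),0\big)=(-1)^{|I|+\sum_{y\in I}\ind(y)} .
\]
\end{lem}

\begin{proof}
For $z=(\alpha_y,\xi_y)_{y\in I}$ put
$\sigma(z)=\sum\alpha_y(U_{\xi_y}+U_{\bar\xi_y})$, and let $\mathcal T_z$ be the
span of the first derivatives of $\sigma$ at $z$. Let $z^*$ be the parameter of
$\sigma_{I,\tau}$, and use hyperbolic normal coordinates at each $\xi_y^*$. By
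conformal invariance, the derivatives of $\sigma$ up to order three are bounded
near $z^*$, uniformly in $\tau$. The Gram matrix of the first derivatives at
$z^*$ tends to a positive diagonal matrix as $\tau\to0$. The implicit function
theorem therefore applies with constants independent of $\tau$: for small
$\delta$, each $u$ in the closed ball can be written as
\[
u=\sigma(z)+v,\qquad v\perp\mathcal T_z,\qquad |z-z^*|+\|v\|\le C\delta,
\]
with $z$ locally unique and smooth in $u$. Since $v$ is even, this is a
configuration.

Introduce the coordinates $a_y=\exp_y(\sqrt\tau\,b_y)$ and
$\lambda_y=1/(\sqrt\tau\Lambda_y)$. By \eqref{cosh}, $(b,\Lambda)$ stays in a
fixed compact subset of the domain of $\Psi$. Lemma \ref{bubbles} gives,
uniformly as $\tau\to0$,
\begin{equation}\label{ball}
\e=O(\tau),\qquad R=2\sum_{y\in I}\gamma_y^2+o(\tau),\qquad
\gamma_y=\alpha_y^2K(y)-1+o(1)=O(\delta)+o(1).
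\end{equation}
So Proposition \ref{exp} applies when $\delta$ and $\tau$ are small. Define
$Y(z)\in\mathcal T_z$ by
\[
\ip Y{U_{\xi_y}}=-\alpha_y\gamma_y,\qquad
\ip Y{\alpha_y\partial U_{\xi_y}}=\tau\,\partial\Psi
\qquad(y\in I,\ \partial\text{ at }\xi_y).
\]
As $Y$ is even, the left sides are half of its scalar products with the
derivatives of $\sigma$, so these conditions determine $Y$. Consider
\[
\Phi_\theta(u)=(1-\theta)\Phi(u)+\theta\big(v+Y(z)\big),\qquad 0\le\theta\le1 .
\]
This is a homotopy of compact perturbations of the identity, because
$v=u-\sigma(z)$.

Take a sequence $\tau\to0$ and zeros $u$ of $\Phi_\theta$ in the closed ball,
with $\theta$ arbitrary. Pairing with $v$ and using \eqref{e1} gives
$\|v\|^2\le CR$. Pairing with $U_{\xi_y}$ and using \eqref{e2} gives
$\gamma_y=O(\e+R)$. For small $\delta$, \eqref{ball} then yields
$\gamma_y=O(\tau)$, $R=o(\tau)$ and $\alpha_y\to K(y)^{-1/2}$. Pass to a
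subsequence along which $(b,\Lambda)$ converges. In the present coordinates,
$\partial_t=-\Lambda_y\partial_{\Lambda_y}$, and $\partial_e/\sinh t_y$ is
asymptotically $2\Lambda_y\,e\cdot\nabla_{b_y}$. So Lemma \ref{limit} with
$h=\sqrt\tau$ says that $F_y(\partial)=\tau\,\partial\Psi+o(\tau)$. Pairing with
$\alpha_y\partial U_{\xi_y}$ and using \eqref{e3}, we get $\nabla\Psi\to0$. Hence
$(b,\Lambda)\to(0,\Lambda^*)$ and $\|u-\sigma_{I,\tau}\|\to0$. Consequently, for
small $\tau$, no $\Phi_\theta$ vanishes on the boundary of the ball.

The map $\Phi_1$ vanishes exactly when $v=0$, $(b,\Lambda)=(0,\Lambda^*)$ and
$\gamma_y=\alpha_y^{p-1}\int KU_{\xi_y}^{p+1}-1=0$ for all $y$. These conditions
determine a single point, which lies in the ball for small $\tau$. There the
derivative of $\Phi_1$ is the identity on $\mathcal T_z^\perp$ and is $DY$ on
$\mathcal T_z$. A Gram matrix has positive determinant, so $\det DY$ has the sign
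of the Jacobian of
\[
(\alpha,b,\Lambda)\mapsto\big((-\alpha_y\gamma_y)_{y\in I},\ \nabla_b\Psi,\
\nabla_\Lambda\Psi\big).
\]
This Jacobian matrix is block triangular. Its diagonal blocks are
$-(p-1)\mathrm{Id}$ on $\R^I$, positive multiples of the matrices $-D^2K(y)$, and
the positive definite matrix $D^2_\Lambda\Psi$. The sign is therefore
$(-1)^{|I|+\sum_{y\in I}(4-\ind(y))}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Suppose that $(P_0)$ has no solution. Fix $A\ge\max(1,1/\min K)$ with
$A>1+2\sum_{y\in\KK^+}K(y)^{-1/2}$. Consider the balls
$B(\sigma_{I,\tau},\delta)$ with $I\subset\KK^+$ and $\rho(I)>0$. For a fixed
small $\delta$ and all small $\tau$, they are disjoint, they lie in
$\{0<\|u\|<A\}$, and Lemma \ref{local} applies to each of them. By Proposition
\ref{blow}, for small $\tau$ they contain every solution of $(P_\tau)$ with
$\|u\|\le16A$. Hence Lemma \ref{global} applies, and the excision and additivity
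properties of the degree give
\[
-1=\sum_{\emptyset\ne I\subset\KK^+,\ \rho(I)>0}(-1)^{|I|+\sum_{y\in I}\ind(y)} .
\]
This contradicts the hypothesis. So $(P_0)$ has a solution, and so does
\eqref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
If $y\in\KK$ is at distance $r$ from $E$, then $4H(y,y)=2/\sin^2r>1/r^2$, so
$M_{yy}<0$. Thus $\KK^+$ is empty, the sum in Theorem \ref{t1} is $0$, and that
theorem applies.
\end{proof}

\end{document}
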